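# Exact bright solitons in the presence of the fifth-order nonlinearity and their asymptotic stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the high-order nonlinear Schrödinger equation (HONLSE) with third-order dispersion and fifth-order nonlinearity, for which Gandzha and Sedletsky found bright quasi-solitons numerically. We prove that it has exact bright solitons. Under an explicit bound on the fifth-order coefficient, they form a single-hump family that extends to zero amplitude. For an arbitrary coefficient, solitons with one or two humps exist along a sequence of amplitudes tending to zero. For a small coefficient, single-hump solitons that outrun all linear waves are asymptotically stable, apart from a thin set of parameters, and the quasi-soliton relaxes exponentially to an exact soliton.

The envelope $u(\chi,\tau)$ of a gravity wave train with carrier wave number $k$ on a fluid of depth $h$ can be modeled by

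$$
u_\tau=-a_1u_\chi-ia_2u_{\chi\chi}+ia_{000}|u|^2u+a_3u_{\chi\chi\chi}-a_{100}|u|^2u_\chi-a_{001}u^2\bar u_\chi+ia_5|u|^4u. \tag{1}
$$

The coefficients are real, and $a_5$ stands for $a_{0,0,0,0,0}$ of Ref. [1]. The cubic model is due to Sedletsky [2] and the fifth-order term to Slunyaev [3]. For $a_5=0$, Eq. (1) has the Potasek–Tabor soliton [4]

$$
u=u_0\operatorname{sech}\big(K(\chi-V\tau)\big)e^{i\kappa\chi-i\Omega\tau},\quad K=u_0\sqrt S,\quad S=-\frac{a_{100}+a_{001}}{6a_3},\quad \kappa=-\frac{a_{000}+2a_2S}{2a_{001}}. \tag{2}
$$

We assume throughout that $a_3a_{001}\ne0$ and $S>0$. Gandzha and Sedletsky [5] showed that $S>0$ for $0.763\lesssim kh\lesssim1.222$, below the modulation instability threshold. In Ref. [1] they integrated Eq. (1) with the initial profile (2) at $kh=1.2$ and observed a pulse with slightly oscillating amplitude. The exact solutions of Grimshaw and Annenkov [6] include the fifth-order term but require $a_3=0$.

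For $a_3\neq0$, every soliton is in resonance with linear waves. For $a_5=0$, Yang [7] derived the stability of (2) by perturbation theory near the integrable case and conjectured it for optical self-steepening. Pelinovsky and Yang [8] studied the linearized problem in exponentially weighted spaces, asymptotically and numerically. Two-hump solitons of the simplest third-order equation were found numerically and by formal asymptotics [9]. At small amplitude the resonance is exponentially weak, and existence is usually decided by a Stokes constant; see Ref. [10] for a recent treatment of the fifth-order KdV equation. We know of no earlier existence proof for Eq. (1) with $a_3a_5\neq0$, nor of a proof of nonlinear asymptotic stability of (2) in the nonintegrable case.

This note gives both proofs. No numerical computation is used.

*The normalized equation.* Put $d=a_2-3\kappa a_3$ and

$$
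u=u_0e^{i\kappa\chi-i(a_1\kappa-a_2\kappa^2+a_3\kappa^3)\tau}v(x,t),\quad x=K\big(\chi-(a_1-2a_2\kappa+3a_3\kappa^2)\tau\big),\quad t=-a_3K^3\tau .
$$

Then Eq. (1) becomes

$$
v_t+v_{xxx}+(6-\gamma)|v|^2v_x+\gamma v^2\bar v_x=i\alpha(v_{xx}+2|v|^2v)+i\epsilon|v|^4v, \tag{3}
$$

$$
\gamma=\frac{6a_{001}}{a_{100}+a_{001}},\qquad \alpha=\frac{d}{a_3K},\qquad \epsilon=-\frac{a_5K}{a_3S^2}.
$$

We write $Q=\operatorname{sech}x$, $T=\tanh x$, and $\mu=\sqrt{1+\alpha^2}$. Solution (2) is $e^{i\alpha t}Q(x-t)$. Equation (3) is invariant under $v\mapsto\bar v(-x,-t)$, so the sign of $a_3$ only decides on which side of the pulse radiation is left.

By a soliton we mean a nonzero solution $e^{i\omega t}U(x-ct)$ with exponentially decaying $U$. Its profile satisfies

$$
U'''-cU'+i\omega U+(6-\gamma)|U|^2U'+\gamma U^2\bar U'=i\alpha(U''+2|U|^2U)+i\epsilon|U|^4U. \tag{4}
$$

Multiplying by $2\bar U$, taking the real part, and integrating gives, for any solution that decays at $-\infty$,

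$$
2\operatorname{Re}\bar UU''-|U'|^2-c|U|^2+3|U|^4+2\alpha\operatorname{Im}\bar UU'=0. \tag{5}
$$

*The effect of a weak fifth-order nonlinearity.* Let $b_n=4n^2-4+2\gamma$ for $n\ge1$, and assume that no $b_n$ vanishes, that is, $\gamma\ne0,-6,-16,\dots$. Put $m=\inf|b_n|/n^2\in(0,4]$ and $b_*=\min|b_n|$.

**Theorem 1.** *If*

$$
140\,|\epsilon|\,\mu\le m\,b_*, \tag{6}
$$

*then Eq. (3) has a soliton $U=\sqrt\rho\,e^{i\theta}$. The intensity $\rho$ is even, decreases for $x>0$, and decays like $e^{-2|x|}$. The local wave number is a convergent series $\theta'=\sum_{n\ge0}\sigma_n\rho^n$. With constants depending only on $\gamma$,*

$$
\sigma_0=-\frac{\epsilon(9+\alpha^2)}{3\gamma(\gamma+6)}+O(\epsilon^2\mu^3),\quad \sigma_1=-\frac{\epsilon}{2(\gamma+6)}+O(\epsilon^2\mu),\quad \max\rho=1+\frac{\epsilon\alpha}{3(\gamma+6)}+O(\epsilon^2\mu^2). \tag{7}
$$

**Proof.** Let $D=\rho\,d/d\rho$. We seek $\theta'=\sigma(\rho)$ and $\rho'=2\rho\ell$, where $\ell^2=Y(\rho)$ and $\ell'=DY$. Equation (5) and the imaginary part of (4) divided by $U$ become

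$$
(1+2D)Y=c-3\rho+3\sigma^2-2\alpha\sigma,
$$

$$
4YD^2\sigma+(6Y+2DY)D\sigma+(3\sigma-\alpha)(1+D)Y-\sigma^3+\alpha\sigma^2-c\sigma+\omega+(6-2\gamma)\rho\sigma-2\alpha\rho=\epsilon\rho^2 .
$$

Together they imply (4). Put $Y=1-\rho+Z$ with $Z(0)=0$. The constant terms of the two equations only fix $c=1+2\alpha\sigma_0-3\sigma_0^2$ and $\omega$. The rest of the first equation says that $Z$ is $(1+2D)^{-1}(3\sigma^2-2\alpha\sigma)$ with its constant term removed. The coefficient of $\rho^n$, $n\geq1$, in the second equation gives

$$
b_n\sigma_{n-1}=e_n\sigma_n+\mathcal N_n-\epsilon\delta_{n2},\qquad e_n=\frac{2(n+1)}{2n+1}\big((2n+1)^2+\alpha^2\big), \tag{8}
$$

where $\mathcal N_n$ are the Taylor coefficients of

$$
\mathcal N=4ZD^2\sigma+(6Z+2DZ)D\sigma+3\sigma(1+D)Z-\sigma^3+\alpha\sigma^2-(c-1)\sigma-3\alpha\frac{1+D}{1+2D}\sigma^2 .
$$

We solve (8) backward, for $\sigma_{n-1}$, on a disc much larger than the range of $\rho$. This avoids exponentially small quantities. Let

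$$
r=\frac{16\mu^2}{m},\qquad |f|_s=\sum_{n\ge0}(n+1)^s|f_n|r^n,\qquad [\sigma]=\sum_{n\ge0}|b_{n+1}||\sigma_n|r^n .
$$

The norm $|\cdot|_0$ is submultiplicative, $|\sigma|_2\le[\sigma]/m$, and $|\sigma|_0\le[\sigma]/b_*$. Moreover,

$$
|Z|_1\le2\mu|\sigma|_0+3|\sigma|_0^2 .
$$

The first three terms of $\mathcal N$ are bounded together by $4|Z|_1|\sigma|_2$, and the others by $6\mu|\sigma|_0^2+4|\sigma|_0^3$. Hence

$$
|\mathcal N|_0\le|\sigma|_2\big(14\mu|\sigma|_0+16|\sigma|_0^2\big),
$$

with the same constants for the underlying bilinear and trilinear forms.

Regard (8) as a fixed-point problem in the ball $[\sigma]\le b_*\mu/4$ of real series. Since $e_n\le4\mu^2(n+1)^2$, the linear part has norm at most $4/16$. The full Lipschitz constant is at most $(4+7+3)/16<1$. The image of $\sigma$ has norm at most $\frac{17}{32}[\sigma]+|\epsilon|r$, which is at most $b_*\mu/4$ by (6). So the ball contains a unique fixed point, and $[\sigma]\le\frac{32}{15}|\epsilon|r$.

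For $0\le\rho\le r$ we have $|dZ/d\rho|\le|Z|_1/r\le11/64$. Thus $Y$ decreases strictly and has a simple zero $\rho_*<2<r$. Solve $\rho'=2\rho\ell$, $\ell'=DY$ with $\rho(0)=\rho_*$ and $\ell(0)=0$. Then $\ell^2=Y$, the function $\rho$ is even, and $\ell\to-1$ exponentially as $x\to\infty$. With $\theta=\int_0^x\sigma(\rho)\,dx$, this is the required soliton.

Without $\mathcal N$, the solution of (8) is $\sigma_1=-\epsilon/b_2$, $\sigma_0=e_1\sigma_1/b_1$, and $\sigma_n=0$ for $n\ge2$. The term $\mathcal N$ changes it by $O(\epsilon^2\mu^3)$ in the norm $[\cdot]$. Therefore $Z=-\frac23\alpha\sigma_1\rho+O(\epsilon^2\mu^2)$ for $\rho\le2$, and (7) follows. ∎

The proof also works with any fixed $\mu\ge\sqrt{1+\alpha^2}$. Hence, for small $\epsilon$, the series $\sigma$ depends analytically on $(\alpha,\epsilon)$, and $U$ depends smoothly on them in Sobolev spaces with weight $e^{\nu|x|}$, $\nu<1$.

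For $\gamma\ge2$, condition (6) reads

$$
105\,|a_5|\sqrt{d^2+a_3^2K^2}\le a_{001}(a_{100}+a_{001}).
$$

If it holds at one amplitude, it holds at all smaller ones. By (7), the wave number of the soliton tails is

$$
\kappa+K\sigma_0=\kappa+\frac{a_5\,(d^2+9a_3^2K^2)}{3a_3a_{001}(a_{100}+2a_{001})}+O(a_5^2). \tag{9}
$$

For $d\ne0$, this shift does not vanish as $u_0\to0$, although the fifth-order term is then pointwise negligible.

*The effect of an arbitrary fifth-order nonlinearity.* At $kh=1.2$, Slunyaev's value of $a_5$ is too large for (6). The next theorem covers that case, in which $d\approx0.4$. Its mechanism, a rotating phase near a saddle-center, is familiar from the homoclinic cascades of reversible Hamiltonian systems [11]. Here Eq. (5) replaces the Hamiltonian, and no information on the size of the radiation is needed.

**Theorem 2.** *Let $d\ne0$, and let $a_5$ be arbitrary. There is a sequence $u_0\to0$ for which Eq. (3) has a soliton with $c=1$ and $\omega=\alpha$. Along this sequence, either $|U|-Q\to0$ uniformly, or $|U(x)|-Q(x)-Q(x-2L)\to0$ uniformly with $L\to\infty$.*

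**Proof.** As $u_0\to0$, we have $|\alpha|\to\infty$ with $\gamma$ and $\epsilon\alpha$ fixed. Conjugating if necessary, we take $\alpha>0$. All constants below are independent of $\alpha$. Equation (4) is equivalent to

$$
U''=U-2|U|^2U+W,\qquad W'=i\alpha W+iGU,\qquad G=2(\gamma-2)\operatorname{Im}\bar UU'+\epsilon|U|^4 .
$$

Define a solution by

$$
U=2e^x+\int_{-\infty}^x\sinh(x-s)\,(W-2|U|^2U)\,ds,\qquad W=i\int_{-\infty}^xe^{i\alpha(x-s)}GU\,ds .
$$

Near $-\infty$, iteration converges uniformly in $\alpha$, and $U-2e^x$, $U'-2e^x$, $W$ are $O(e^{3x})$. Integration by parts gives $W=O(1/\alpha)$ while the solution stays bounded. By Gronwall's inequality, $U\to Q$ in $C^2(-\infty,X]$ for each $X$.

Thus $|U|$ has a nondegenerate maximum near $0$ that depends continuously on $\alpha$. Shift it to $0$ and rotate the phase so that $U(0)>0$. Then $U'(0)$ is imaginary. The function $\tilde U(x)=\bar U(-x)$ is also a solution. If $\Delta$ denotes the difference between the two solutions, then

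$$
\Delta U(0)=\Delta U'(0)=0,\qquad \Delta W(0)=\eta\in i\mathbb R .
$$

If $\eta=0$ for arbitrarily large $\alpha$, then $U=\tilde U$ gives the first alternative. Assume therefore that $\eta\ne0$ for all large $\alpha$.

Introduce $\Gamma=-W/\mu^2$, $A+B=U-\Gamma$, and $A-B=U'-i\alpha\Gamma$. Then

$$
(A+B)'=A-B+iGU/\mu^2,\qquad (A-B)'=A+B-2|U|^2U-\alpha GU/\mu^2,
$$

and (5) takes the form

$$
4\operatorname{Re}\big[(1-i\alpha)A\bar B\big]=\mu^2|\Gamma|^2+|U|^4. \tag{10}
$$

On bounded intervals, $A\to Q(1-T)/2$ and $B\to Q(1+T)/2$. Fix a large $X$, and let $L\le\infty$ be the first point beyond $X$ at which $|A|=|B|$. Then $L\to\infty$ as $\alpha\to\infty$.

While $|A|\le|B|\le1$, Eq. (10) gives $|\Gamma|\le2\mu^{-1/2}|B|$. Hence $|U|\lesssim|B|$, $|U'|\lesssim\mu^{1/2}|B|$, and

$$
A'=A+O(|B|^3),\qquad B'=-B+O(|B|^3). \tag{11}
$$

It follows that $|B|\asymp e^{-x}$ and $|\arg B|<1$ on $[X,L]$.

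Since $G$ is affine in $U'$, on $[0,L]$ we have

$$
|\Delta A'-\Delta A|+|\Delta B'+\Delta B|+|\Delta W'-i\alpha\Delta W|\lesssim e^{-2x}\big(|\Delta A|+|\Delta B|+|\Delta W|/\alpha\big).
$$

Initially $\Delta A,\Delta B=O(|\eta|/\alpha)$. As long as $|\Delta W|\le2|\eta|$, Gronwall's inequality gives

$$
|\Delta A|+|\Delta B|\lesssim|\eta|e^x/\alpha,\qquad \Delta W=\eta e^{i\alpha x}\big(1+O(1/\alpha)\big).
$$

These bounds therefore hold on all of $[0,L]$. They force $L<\infty$, because otherwise $\Delta W$ would decay. By (11), $(|A|-|B|)'>0$ at $L$, so $L$ is continuous in $\alpha$.

For the reflected solution, $\tilde A,\tilde W=O(e^{-3x})$. Thus $e^{-L}\asymp|A(L)|\lesssim|\eta|e^L+e^{-3L}$, which gives $|\eta|\gtrsim e^{-2L}$. Consequently,

$$
W(L)=\eta e^{i\alpha L}\big(1+o(1)\big).
$$

Now consider the product $AB\bar\Gamma^2=(A\bar B)(B/\bar B)\bar\Gamma^2$ at $x=L$. By (10), $A\bar B$ has a continuous argument within $\pi/2$ of $\arctan\alpha$. Also $|\arg B|<1$ and $\eta^2<0$. The product therefore has a continuous argument equal to $-2\alpha L+O(1)$, and it is positive for arbitrarily large $\alpha$.

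For such $\alpha$, rotate the phase so that $\Gamma(L)$ is real. Then $A(L)=\bar B(L)$, so $U(L)$ and $W(L)$ are real and $U'(L)$ is imaginary. By uniqueness, $U(2L-x)=\bar U(x)$. Since $|U|\lesssim e^{-|x|}$ for $x\le L$, this is the second alternative. ∎

*The relaxation of quasi-solitons.* Soliton (2) outruns all linear waves of Eq. (3) exactly when $\alpha^2<3$. In this strip, put $\nu_*=\sqrt{1-\alpha^2/3}$. Let $\|\cdot\|$ be the $L^2$ norm, and let $L^2_\nu$ and $H^s_\nu$ be the spaces with weight $e^{\nu x}$, so that $\|w\|_\nu=\|e^{\nu x}w\|$. By scaling, Theorem 1 gives solitons of one and the same Eq. (3),

$$
U_\Lambda(x)=\Lambda\,U(\Lambda x;\alpha/\Lambda,\Lambda\epsilon),
$$

with speeds $c_\Lambda$ and frequencies $\omega_\Lambda$.

**Theorem 3.** *There is a set $\mathcal E$ of pairs $(\alpha,\gamma)$ in the strip $\alpha^2<3$ with the following properties.*

*(a) It does not meet the region $\gamma\ge1+\alpha^2/2$. On any straight line through the interior of this region, it has no accumulation point inside the strip.*

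*(b) Let $\alpha^2<3$, $(\alpha,\gamma)\notin\mathcal E$, all $b_n\neq0$, and $0<\nu<\nu_*/4$. There are $\epsilon_0,\delta_0,C,\lambda_0>0$ such that, if $|\epsilon|\le\epsilon_0$, $v_0\in H^3$, and*

$$
\delta=\|v_0-U_1\|+\|v_0-U_1\|_\nu\le\delta_0,
$$

*then the solution of Eq. (3) is global. There are constants with $|\Lambda_+-1|+|x_+|+|\vartheta_+|\le C\delta$ for which*

$$
w_+=e^{-i(\omega_{\Lambda_+}t+\vartheta_+)}\,v(\,\cdot+c_{\Lambda_+}t+x_+,t)-U_{\Lambda_+}
$$

*satisfies $\|w_+\|\le C\delta$ and $\|w_+\|_\nu\le C\delta e^{-\lambda_0t}$ for all $t\ge0$.*

The quasi-soliton datum $v_0=Q$ has $\delta=O(\epsilon)$, so it is covered for small $\epsilon$. Optical self-steepening corresponds to $\gamma=2$. For it, the theorem proves Yang's conjecture for $\alpha^2\le2$, and for $2<\alpha^2<3$ outside a discrete set.

The weighted framework is that of Pego and Weinstein [12], which was adapted to $L^2$-small perturbations of KdV in Ref. [13]. The factorization of the Schrödinger operators and the use of a virial identity for a transformed problem follow Refs. [14]. The proof has five steps.

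**Step 1: the linearized equation.** For $\epsilon=0$, substitute $v=e^{i\alpha t}(Q+p+iq)(x-t)$. With

$$
L_+=1-\partial^2-6Q^2,\qquad L_-=1-\partial^2-2Q^2,\qquad J=\partial+T,
$$

the linearized operator is

$$
\mathcal L(p,q)=\big(\partial L_+p+\alpha L_-q,\ (L_+\partial+2\gamma Q^2J)q-\alpha L_+p\big).
$$

Let $0<\nu<\nu_*/2$. The constant-coefficient part acts on $p\pm iq$ as $(\partial\mp i\alpha)(1-\partial^2)$. In $L^2_\nu$, its symbol at wave number $l$ has real part

$$
-\nu\big[\nu_*^2-\nu^2+3(l\mp\alpha/3)^2\big]\lesssim-(1+l^2). \tag{12}
$$

The remainder of $\mathcal L$ has order one and exponentially decaying coefficients, so $\mathcal L$ generates a semigroup. In some half-plane $\operatorname{Re}\lambda\ge-\lambda_1$ with $\lambda_1>0$, the product of this remainder with the free resolvent is compact. By (12), it tends to zero as $|\lambda|\to\infty$. So the spectrum there consists of finitely many eigenvalues of finite multiplicity, and the resolvent is bounded at infinity, locally uniformly in $(\alpha,\gamma)$.

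For large $\lambda$, the resolvents for different $\nu$ act on $C_c^\infty$ by the same Neumann series. Hence the semigroups are consistent. By meromorphic continuation, so are the eigenvalues and spectral projections in $\operatorname{Re}\lambda\ge0$.

Let $M=\partial-\partial^3-3Q\partial Q=-M^*$. Using $Q'=-QT$ and $T'=Q^2$, one checks the operator identities

$$
J^*J=L_-,\quad JJ^*=1-\partial^2,\quad JQ^2=Q\partial Q,\quad JL_+J^*=L_-^2,\quad JL_+\partial=MJ,\quad ML_-=L_-M .
$$

The functional $\int Qp$ vanishes on the range of $\mathcal L$. If $\int Qp=0$, then $p=J^*\psi$ with $\psi=Q^{-1}\int_x^\infty Qp\in H^1_\nu$. Put $y=Jq$ and $z=L_-\psi$. The identities show that the map $(p,q)\mapsto(y,z)$ intertwines $\mathcal L$ with

$$
\mathcal K(y,z)=\big(My+2\gamma Q(Qy)'-\alpha L_-z,\ Mz+\alpha L_-y\big),\qquad \int Qz=0.
$$

The kernel of this map is spanned by $(Q',0)$ and $(0,Q)$. The resolvent statements above also hold for $\mathcal K$. We define $\mathcal E$ as the set of $(\alpha,\gamma)$ for which $\mathcal K$ has an eigenvalue on the imaginary axis.

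**Step 2: a virial identity.** Let $(y,z)$ be an eigenfunction of $\mathcal K$ with $\operatorname{Re}\lambda\ge0$. It lies in every $H^s_\nu$. Put

$$
\beta=\alpha/3,\qquad f=z'+\beta y,\qquad g=y'-\beta z,\qquad n=|y|^2+|z|^2 .
$$

Multiply the two equations by $2\bar y$ and $2\bar z$, add the real parts, and integrate from $x$ to $\infty$. This gives

$$
\Phi-n''=-2\operatorname{Re}\lambda\int_x^\infty n,\qquad \Phi=3|f|^2+3|g|^2+\nu_*^2n+Q^2\big[(2\gamma-3)|y|^2-3|z|^2\big].
$$

Integrate against $\varpi=(1+e^{-2\nu(x+R)})^{-1}$, which satisfies $|\varpi''|\le4\nu^2\varpi$. We get $\int\varpi(\Phi-4\nu^2n)\le0$. Outside a compact set, $\Phi-4\nu^2n\gtrsim n+|y'|^2+|z'|^2$. Letting $R\to\infty$ shows first that $y,z\in H^1$, and then that

$$
\int\Phi=-2\operatorname{Re}\lambda\int_{\mathbb R}\int_x^\infty n .
$$

The double integral diverges. Hence $\operatorname{Re}\lambda=0$ and $\int\Phi=0$, for every real $\gamma$.

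We claim that for $y,z\in H^1$ with $\int Qz=0$, and for $\beta^2\le1/3$,

$$
\|Qz\|^2\le\|f\|^2+\|g\|^2+2\beta^2\|Qy\|^2. \tag{13}
$$

Both sides split under real and imaginary parts and under parity, so we may take $y,z$ real and of opposite parities. Put

$$
z_0=\tfrac12\int Q^2z,\qquad \phi=Q^{-1}\int_x^\infty Q^2(z-z_0),\qquad X=\|Q(z-z_0)\| .
$$

Then $J^*\phi=Q(z-z_0)$, and therefore

$$
X^2=\|\phi'\|^2+\|\phi\|^2=\int Q\phi z'\le\|Q\phi\|\,\|f\|+|\beta|\,\|\phi\|\,\|Qy\|. \tag{14}
$$

We use the classical facts that $L_-\ge0$, and that $L_-\ge1$ on odd functions.

If $z$ is odd, then $z_0=0$. From $L_-\ge0$ we get $\|Q\phi\|^2+\frac12\|\phi\|^2\le X^2$. Now (14) and the Cauchy–Schwarz inequality give (13).

If $z$ is even, then $\phi$ is odd and $2\|Q\phi\|^2+\|\phi\|^2\le X^2$. By (14),

$$
X^2\le\Xi^2:=\tfrac12\|f\|^2+\beta^2\|Qy\|^2 .
$$

To bound $z_0$, we use $\int Qz=0$ to write

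$$
\tfrac12\int(Q'f+\beta Qg)=\int Q^3z=\tfrac\pi2z_0+\int Q^2\big(Q-\tfrac\pi4\big)(z-z_0).
$$

Here $\|Q'\|^2=2/3$, $\|\beta Q\|^2\le2/3$, and $\|Q(Q-\pi/4)\|^2=4/3-\pi^2/8<1/10$. Thus

$$
\tfrac\pi2|z_0|\le\big(3^{-1/2}+10^{-1/2}\big)\Xi+6^{-1/2}\|g\|\le\big(\Xi^2+\|g\|^2\big)^{1/2}.
$$

Since $8<\pi^2$, we obtain $\|Qz\|^2=X^2+2z_0^2\le2\Xi^2+\|g\|^2$, which is (13).

Inequality (13) yields

$$
\int\Phi\ge\nu_*^2\big(\|z\|^2+\|Ty\|^2\big)+(2\gamma-2-\alpha^2)\|Qy\|^2 .
$$

For $\gamma\ge1+\alpha^2/2$, this contradicts $\int\Phi=0$. So $\mathcal E$ does not meet that region.

**Step 3: the remaining parameters and linear decay.** Parametrize a line as in (a) by $s$, and suppose that $\mathcal E$ accumulates on it inside the strip. Let $s_*$ be the first accumulation point met when moving away from the interior of the region in one of the two directions.

The operator $\mathcal K$ is affine in $s$ and has a fixed domain. Its eigenvalues near the imaginary axis are therefore given near $s_*$ by finitely many convergent Puiseux series [15]. One branch is imaginary along a sequence tending to $s_*$ from one side. Its expansion in powers of $|s-s_*|$ on that side thus has purely imaginary coefficients.

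Suppose that a noninteger power occurs. Continue the branch around $s_*$ through the angle $\pi$ or $-\pi$. For one of these choices, the first noninteger power produces an eigenvalue with $\operatorname{Re}\lambda>0$ at real $s$, contrary to Step 2. Hence all powers are integers, and the eigenvalue is imaginary on both sides of $s_*$. This contradicts the choice of $s_*$ and proves (a).

Now let $(\alpha,\gamma)\notin\mathcal E$. Then $\mathcal K$ has no eigenvalue in $\operatorname{Re}\lambda\ge0$. By Step 1, the only eigenvalue of $\mathcal L$ there is $0$, with algebraic multiplicity at most three. In terms of $w=p+iq$, its generalized eigenspace is spanned by $Q'$, $iQ$, and $(xQ)'$, the derivatives of the soliton family. Let $P$ be the corresponding spectral projection.

The Gearhart–Prüss theorem [16] states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in $\operatorname{Re}\lambda>0$. So, for $\nu<\nu_*/4$, the operator $e^{t\mathcal L}(1-P)$ decays exponentially in both $L^2_\nu$ and $L^2_{2\nu}$.

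**Step 4: global existence.** The first-order terms of (3) form a symmetric system for $(\operatorname{Re}v,\operatorname{Im}v)$. The standard energy method gives a unique local $H^3$ solution, which continues while $\int(\|v\|_{W^{1,\infty}}^2+\|v\|_\infty^4)\,dt$ is finite. The norm $\|v\|$ is conserved, and the constants in this step may depend on it. The energy $E=\int(|v_x|^2-|v|^4)$ obeys

$$
\dot E=2\epsilon\int(|v|^4)_x\operatorname{Im}\bar vv_x .
$$

Choose $C_0$ so that $N=(E+C_0)^{1/2}\asymp1+\|v_x\|$.

A change of carrier and frame removes $v_{xx}$ and alters only the coefficient of $|v|^2v$. Write the resulting equation as $v_t+v_{xxx}=F$. On an interval $[0,t_0]$, put $I_j=\|\partial^jv(0)\|+\|\partial^jF\|_{L^1_tL^2_x}$ for $j=0,1$. The smoothing, Strichartz, and maximal estimates for the Airy group [17], with Duhamel's formula, give

$$
\|\partial^{j+1}v\|_{L^\infty_xL^2_t}+\|\partial^jv\|_{L^6_tL^\infty_x\cap L^\infty_tL^2_x}\lesssim I_j,\qquad \|v\|^4_{L^4_xL^\infty_t}\lesssim I_0^3I_1 .
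$$

Integration by parts gives $\|v|v_x|^2\|\le3\||v|^2v_{xx}\|$. By Hölder's inequality,

$$
I_j\le\|\partial^jv(0)\|+C\big[(t_0I_0^3I_1)^{1/2}+t_0^{2/3}I_0^2+t_0^{1/3}I_0^4\big]I_j .
$$

Take $t_0=c_0/N$ with $c_0$ small. By continuity, $I_0\lesssim1$ and $I_1\lesssim N$, so the solution exists on $[0,t_0]$. The change of $E$ on this interval is at most

$$
C\iint\big(|v|^4|v_x|^2+|v|^6\big)\lesssim I_0^5I_1+I_0^6\lesssim N .
$$

Thus $N$ grows by at most a constant on each such step. The sum of the step lengths diverges, and the solution is global.

The nonlinearity of (3) equals $v$ times a function that is bounded on finite time intervals. So (12) and Duhamel iteration give $v\in C_tL^2_\nu\cap L^2_{t,\mathrm{loc}}H^1_\nu$. This justifies the weighted identities below by mollification.

**Step 5: nonlinear decay.** Since $E$ is not conserved, we have no uniform $H^1$ bound. We use the second weight $2\nu$ instead. By the implicit function theorem, while $v$ stays close to the soliton family we can write

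$$
v=e^{i\vartheta(t)}(U_{\Lambda(t)}+w)(x-\xi(t)),\qquad Pw=0,
$$

with $C^1$ parameters. At $t=0$, the quantities $\xi$, $\vartheta$, $\Lambda-1$, $\|w\|$, and $\|w\|_\nu$ are $O(\delta)$. Put

$$
\zeta=(\dot\xi-c_\Lambda,\ \dot\vartheta-\omega_\Lambda,\ \dot\Lambda),\qquad H=\|w\|_{H^1_\nu},\qquad \varrho=|\epsilon|+|\Lambda-1|+\|w\|+\|w\|_\nu ,
$$

and work on a time interval where $\varrho$ is small. Then $w_t=\mathcal Lw+G_1+G_2+G_3$. The term $G_1$ is the change in the linearized operator, so $\|G_1\|_\nu\lesssim\varrho H$. Next,

$$
G_2=\zeta_1(U_\Lambda+w)_x-i\zeta_2(U_\Lambda+w)-\zeta_3\partial_\Lambda U_\Lambda ,
$$

and $G_3$ collects the terms of degree at least two in $w$.

From $\sup e^{\nu x}|w|\lesssim H$, $\sup e^{\nu x}|w|^2\lesssim H\|w\|$, and Hölder's inequality, we get

$$
\int e^{2\nu x}|w|^2|w_x|\lesssim H^2\|w\|,\qquad \int e^{2\nu x}|w|^j\lesssim H^2\|w\|^{j-2}\quad(2\le j\le6). \tag{15}
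$$

Let $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\nu$ be the real inner products of $L^2$ and $L^2_\nu$. Then

$$
\|e^{2\nu x}G_3\|_{L^1}\lesssim H^2,\qquad |\langle G_3,w\rangle_\nu|\lesssim\varrho H^2. \tag{16}
$$

For the second bound, we first integrate by parts in the term $\operatorname{Re}\bar w[(6-\gamma)|w|^2w_x+\gamma w^2\bar w_x]=\frac32(|w|^4)_x$.

The projection $P$ is given by pairings with functions in $H^3_{-\nu}\cap H^3_{-2\nu}$. Applying it to the equation for $w$ therefore gives

$$
|\zeta|\lesssim\varrho H+H^2. \tag{17}
$$

By (12), $2\langle\mathcal Lw,w\rangle_\nu$ is the sum of a negative coercive form and a compact form on $H^1_\nu$. Hence there are $c_1>0$ and finitely many $g_j\in C_c^\infty$ such that

$$
2\langle\mathcal Lw,w\rangle_\nu\le-2c_1H^2+\sum_j\langle w,g_j\rangle^2 .
$$

By Step 3, the functions $\psi_j(s)=e^{s\mathcal L^*}(1-P^*)g_j$ decay exponentially in the graph norms of $\mathcal L^*$ for both weights, that is, in $H^3_{-\nu}\cap H^3_{-2\nu}$. Define

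$$
\mathcal B=\|w\|_\nu^2+\sum_j\int_0^\infty\langle w,\psi_j(s)\rangle^2ds\asymp\|w\|_\nu^2 .
$$

Since $\langle\mathcal Lw,\psi_j\rangle=\partial_s\langle w,\psi_j\rangle$ and $Pw=0$, the term $\mathcal Lw$ contributes $-\sum_j\langle w,g_j\rangle^2$ to the time derivative of the sum. By (16), (17), and $\langle w_x,w\rangle_\nu=-\nu\|w\|^2_\nu$, the terms $G_1,G_2,G_3$ contribute $O(\varrho H^2)$ to $\dot{\mathcal B}$. So $\dot{\mathcal B}\le-c_1H^2$. For some $\lambda_0>0$, this and (17) give

$$
\|w(t)\|_\nu^2+\int_tH^2\,dt'\lesssim\delta^2e^{-2\lambda_0t},\qquad \int_t|\zeta|\,dt'\lesssim\delta e^{-\lambda_0t}, \tag{18}
$$

where the integrals run to the end of the time interval.

In $\frac{d}{dt}\|w\|^2$, the terms that contain only $w$ cancel, as in the conservation of $\|v\|$. Every other term contains $U_\Lambda$ or one of its derivatives, and these are $O(e^{2\nu x})$. By (15) and (17), $\frac d{dt}\|w\|^2\lesssim H^2$, so $\|w\|\lesssim\delta$.

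Thus $\varrho\le|\epsilon|+C\delta$, and the decomposition persists for all $t\ge0$. By (18), $\Lambda$ converges exponentially to a limit $\Lambda_+$. The quantities $\xi-c_{\Lambda_+}t$ and $\vartheta-\omega_{\Lambda_+}t$ then converge at the same rate. This proves (b). ∎

*Modulation instability threshold.* For $a_2=1/2$, a homogeneous solution of Eq. (1) with amplitude $u_0$ is unstable exactly when $a_{000}<-(a_{001}^2+2a_5)u_0^2$ [1, 3]. For $kh<1.363$ we have $a_{000}>0$, so all small homogeneous solutions are modulationally stable. The solitons of Theorems 1 and 2 have arbitrarily small amplitude. They therefore coexist with modulationally stable homogeneous waves of the same amplitude.

*Conclusions.* The results are as follows.

1. Under condition (6), soliton (2) continues to an exact single-hump soliton of the fifth-order model, uniformly down to zero amplitude. Its chirp, amplitude correction, and carrier shift are given by (7) and (9).
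2. For $d\neq0$ and any $a_5$, including the water-wave value at $kh=1.2$, exact bright solitons with one or two humps exist at arbitrarily small amplitude.
3. For small $a_5$ and $\alpha^2<3$, the single-hump solitons are asymptotically stable when $\gamma\ge1+\alpha^2/2$. For each such $\alpha$, the same holds for all other $\gamma$ outside a discrete set. In these cases the quasi-soliton converges exponentially, in the weighted norm, to an exact soliton.
4. The condition $\alpha^2<3$ means $K>|d|/(\sqrt3|a_3|)$. Stability for all time of broader pulses with $a_5\ne0$, including the pulse computed in Ref. [1], is not proved here.
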